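\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\UK}{(\mathcal{U}+\mathcal{K})}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Closed $(\mathcal{U}+\mathcal{K})$-Orbits of Essentially Normal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47A58; Secondary: 47A53, 47A56, 47B20}
\keywords{essentially normal operator, $(\mathcal{U}+\mathcal{K})$-orbit, closed similarity orbit, compact perturbation}

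\begin{abstract}
The $(\mathcal{U}+\mathcal{K})$-orbit of a Hilbert space operator consists of its conjugates by invertible operators of the form unitary plus compact. We will determine the norm closure of this orbit for every essentially normal operator $T$. It consists of the essentially normal operators in the closed similarity orbit of $T$ that have the same essential spectrum as $T$, and it is described by explicit index, nullity, and rank conditions. Such descriptions were previously known for special classes of essentially normal operators. The classification will be proved for a larger class of operators, and an example will show that it does not extend to all operators.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:INTRO}

The two classical orbits of an operator on a complex, separable, infinite dimensional Hilbert space have very different closures. The closed unitary orbit is described by Voiculescu's Theorem \cite{Vo} and remembers the C$^*$-algebra that the operator generates. The closed similarity orbit is described, apart from an exceptional nilpotent case, by the Similarity Orbit Theorem (see \cite{AHV} and \cite[Theorem 9.2]{AFHV}) and remembers little beyond spectral data.

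Between these lies the orbit
\[
\UK(T) := \{RTR^{-1} \mid R \text{ is invertible and of the form unitary plus compact}\},
\]
which was introduced by Herrero \cite{He2}. Its elements are both similar to $T$ and unitarily equivalent to $T$ modulo the compact operators. It is particularly natural for essentially normal operators, since it preserves essential normality and since Brown, Douglas, and Fillmore \cite{BDF} classified these operators up to unitary equivalence modulo the compacts. Guinand and Marcoux computed the closure of $\UK(T)$ when $T$ is normal, when $T$ is compact, and when $T$ is the unilateral shift. The last of their results is the following.

\begin{thm}[\cite{GM}]
\label{shift}
An operator $X$ is in the closed $\UK$-orbit of the unilateral shift if and only if $X$ is essentially normal, $\sigma(X)$ is the closed unit disk, $\sigma_e(X)$ is the unit circle, and $X-\lambda$ has index $-1$ whenever $|\lambda|<1$.
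\end{thm}

Since then the problem of describing the closed $\UK$-orbit of an essentially normal operator has been pursued one class at a time (see the survey \cite{Ma2}). Marcoux \cite{Ma1} treated shift-like operators, Ji, Jiang, and Wang \cite{JJW} treated further essentially normal operators under spectral hypotheses, and Dost\'al \cite{Do} treated a model with multiply connected spectrum. Ji and Li \cite{JL} described the closed orbits of a class of essentially normal operators and determined the invariants of a relation that they call quasiapproximate $\UK$-equivalence. To our knowledge the general case has remained open.

We will solve this problem for every essentially normal operator $T$. If $\mathcal{S}(T)$ denotes the similarity orbit, the answer is
\[
\overline{\UK(T)} = \left\{X \in \overline{\mathcal{S}(T)} \;\middle|\; X \text{ is essentially normal and } \sigma_e(X)=\sigma_e(T)\right\},
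\]
and Theorem \ref{main} lists spectral conditions that describe this set. There is no hypothesis on the shape of the spectrum, the point spectrum, or the isolated points of the essential spectrum. The basic difficulty is that $T$ cannot be replaced with a nearby model, as the similarities involved have uncontrolled condition numbers. We will therefore work with $T$ itself and carry out the approximations on holomorphic functions.

In Section \ref{sec:SUMMANDS} we will show that it is harmless to add to $T$ a matrix whose spectrum is near the cluster points of $\sigma_e(T)$, and to add to the target $X$ a normal matrix whose spectrum is near $\sigma_e(T)$. In Section \ref{sec:MATRICES} we will give a criterion, independent of dimension, for a finite dimensional corner of an operator to become almost a normal direct summand after a similarity. This uses a differential equation of Haagerup \cite{HS} and Lin's Theorem \cite{Li}.

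The main construction is in Section \ref{sec:BORDERINGS}. There Runge's Theorem will produce an operator in the $\UK$-orbit of the direct sum of $T$ and a matrix, whose Schur complement approximates $z-X$ away from the essential spectrum. In Section \ref{sec:ORBITS} these results will be combined to obtain the classification. The proof applies to a larger class than the essentially normal operators (Theorem \ref{main2}), although not to all operators (Example \ref{counter}).

\section{$\UK$-Orbits and Matrix Summands}
\label{sec:SUMMANDS}

This section fixes notation, introduces the class of operators to which our methods apply, and reduces the approximation problem to one in which matrix summands are allowed (see Lemma \ref{summands}).

All Hilbert spaces are complex and separable. A \emph{matrix} is an operator on a finite dimensional Hilbert space, which may be the zero space. We write $\pi$ for the quotient map onto the Calkin algebra, $\sigma_e(T)$ for the spectrum of $\pi(T)$ (which is empty if $T$ is a matrix), and $\nul(T)$ for $\dim\ker(T)$. If $\lambda$ is an isolated point of $\sigma(T)$ then $E_\lambda(T)$ is the corresponding Riesz idempotent, and $E_\lambda(T):=0$ if $\lambda\notin\sigma(T)$. For vectors $x$ and $y$, the operator $\xi\mapsto\langle\xi,y\rangle x$ is denoted $xy^*$.

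By the polar decomposition, an invertible operator $R$ between two Hilbert spaces is unitary plus compact if and only if $R^*R-I$ is compact. We write $T\cong X$ if $X=RTR^{-1}$ for such an $R$, and $T\succ X$ if $X$ is a norm limit of operators $X_n$ with $T\cong X_n$. Both relations are transitive and respect finite direct sums. Suppose $E_1,\ldots,E_n$ are idempotents that commute with $T$, have pairwise products zero, and sum to $I$. If every $\pi(E_j)$ is self-adjoint then $\sum_jE_j^*E_j-I$ is compact, so the map $x\mapsto(E_jx)_j$ shows that
\begin{equation}
\label{split}
T\cong T|_{\ran(E_1)}\oplus\cdots\oplus T|_{\ran(E_n)}.
\end{equation}

We will need the following known result for matrices and compact operators.

\begin{thm}[\cite{Ge}, {\cite[Theorem 9.2]{AFHV}}, \cite{GM}]
\label{compact}
Let $A$ and $B$ be compact operators on Hilbert spaces of the same finite or infinite dimension with $\sigma(A)=\sigma(B)$. Suppose that
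\[
\rank\left((B-\lambda)^kE_\lambda(B)\right)\leq\rank\left((A-\lambda)^kE_\lambda(A)\right)
\]
for every isolated point $\lambda$ of $\sigma(A)$ and every $k\geq0$, with equality when $k=0$. Then $A\succ B$.
\end{thm}

That $B$ is a limit of operators similar to $A$ is Gerstenhaber's Theorem in finite dimensions and the compact case of the Similarity Orbit Theorem otherwise (see also \cite[Chapter 8]{He1}). To pass to $\succ$, let $W$ be positive and invertible, let $P_n$ be finite rank projections increasing to $I$, and let $W_n:=P_nWP_n+I-P_n$. Then $W_nAW_n^{-1}\to WAW^{-1}$ in norm as $A$ is compact.

The only consequences of essential normality that we will use are the following.

\begin{defn}
\label{admissible}
An operator $T$ on an infinite dimensional Hilbert space is \emph{admissible} if
\begin{enumerate}
\item for each $\lambda\in\sigma_e(T)$ there is a character of $C^*(1,\pi(T))$ that sends $\pi(T)$ to $\lambda$, and
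\item for each isolated point $\lambda$ of $\sigma_e(T)$ the Riesz idempotent $e_\lambda$ of $\pi(T)$ is self-adjoint and $\pi(T)e_\lambda=\lambda e_\lambda$.
\end{enumerate}
\end{defn}

Every essentially normal operator is admissible. So is $A\oplus N$ whenever $A$ is an arbitrary operator whose essential spectrum has no isolated points and $N$ is normal with $\sigma_e(N)=\sigma_e(A)\neq\emptyset$. Voiculescu's Theorem \cite{Vo} states that $T$ is approximately unitarily equivalent to $T\oplus\varphi(\pi(T))$ for every unital representation $\varphi$ of $C^*(1,\pi(T))$ on a separable space. Thus an admissible operator $T$ is approximately unitarily equivalent to $T\oplus D$ for every normal matrix $D$ with $\sigma(D)\subseteq\sigma_e(T)$.

We write $T\sim_eX$ if there are unitaries $U_n$ with $\|\pi(U_nTU_n^*-X)\|\to0$. This is an equivalence relation, and it holds whenever $T\succ X$. If $T\sim_eX$ then $\pi(T)\mapsto\pi(X)$ extends to a $^*$-isomorphism of the unital C$^*$-algebras that these elements generate. Hence $\sim_e$ preserves the essential spectrum and admissibility. By continuity it also preserves the Fredholm index. For an essentially normal $T$, the theorem of \cite{BDF} shows that $T\sim_eX$ if and only if $X$ is essentially normal, $\sigma_e(X)=\sigma_e(T)$, and $\ind(X-\lambda)=\ind(T-\lambda)$ for all $\lambda\notin\sigma_e(T)$.

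\begin{lem}
\label{cutdown}
Let $T$ be admissible and let $T\sim_eX$. Suppose $T\cong T_1\oplus T_2$ and $X\cong X_1\oplus X_2$, where $\sigma_e(T_1)=\sigma_e(X_1)$ is non-empty and disjoint from $\sigma_e(T_2)\cup\sigma_e(X_2)$. Then $T_1$ and $X_1$ are admissible and $T_1\sim_eX_1$.
\end{lem}

\begin{proof}
We may assume $T=T_1\oplus T_2$ and $X=X_1\oplus X_2$. Let $P$ and $Q$ be the projections onto the first summands. Then $\pi(P)$ and $\pi(Q)$ are the Riesz idempotents of $\pi(T)$ and $\pi(X)$ for $\sigma_e(T_1)$. A character that sends $\pi(T)$ into $\sigma_e(T_1)$ sends $\pi(P)$ to $1$. It follows that $T_1$ is admissible, and likewise so is $X_1$.

If $\|\pi(U_nTU_n^*-X)\|\to0$ then $\|\pi(U_nPU_n^*-Q)\|\to0$. Hence $QU_nP:\ran(P)\to\ran(Q)$ is Fredholm for large $n$, and the partial isometry $V_n$ in its polar decomposition satisfies $\|\pi(V_nT_1V_n^*-X_1)\|\to0$. After finite dimensional spaces are added to $\ran(P)$ and $\ran(Q)$, the operator $V_n$ is a finite rank perturbation of a unitary. Extend $T_1$ and $X_1$ to the added spaces by a scalar from $\sigma_e(T_1)$. The extensions are approximately unitarily equivalent to $T_1$ and $X_1$, so $T_1\sim_eX_1$.
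\end{proof}

The next lemma uses the fact that a cluster point of the spectrum produces nilpotent direct summands. This technique is found in \cite[Lemma 5.3]{He1} and, for purely infinite C$^*$-algebras, in \cite[Section 4]{Sk}.

\begin{lem}
\label{summands}
Let $T,X\in\mathcal{B}(\Hil)$ be admissible operators with the same essential spectrum $\Sigma$, let $\Sigma'$ be the set of cluster points of $\Sigma$, and let $\epsilon>0$. Suppose there are
\begin{enumerate}
\item a matrix $G$ with $\dist(\mu,\Sigma')<\epsilon$ for all $\mu\in\sigma(G)$,
\item a normal matrix $N$ with $\dist(\mu,\Sigma)<\epsilon$ for all $\mu\in\sigma(N)$, and
\item an operator $Y$ with $T\oplus G\succ Y$ and $\|Y-X\oplus N\|<\epsilon$.
\end{enumerate}
Then $\dist(X,\UK(T))\leq2\epsilon$.
\end{lem}

\begin{proof}
Fix an invertible $R$ with $R^*R-I$ compact and
\[
\|R(T\oplus G)R^{-1}-X\oplus N\|<\epsilon.
\]
By perturbing $G$ and then absorbing a finite dimensional similarity into $R$, we may assume $G=\mathrm{diag}(\mu_1,\ldots,\mu_m)$. Choose $\lambda_j\in\Sigma'$ with $|\mu_j-\lambda_j|<\epsilon$ and let
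\[
B_j:=\lambda_j+(\mu_j-\lambda_j)J_n,
\]
where $J_n$ is the $n\times n$ nilpotent Jordan block. Since $\lambda_j$ is a cluster point of $\Sigma$, the matrix $B_j$ is a limit of triangular matrices with distinct diagonal entries from $\Sigma$. These are similar to their diagonals, so $T\succ T\oplus B_1\oplus\cdots\oplus B_m$.

The unit vector $\xi:=n^{-1/2}(1,\ldots,1)$ satisfies $\|J_n\xi-\xi\|=\|J_n^*\xi-\xi\|=n^{-1/2}$. Thus, if $C_j$ is the compression of $B_j$ to $\xi^\perp$, then $\|B_j-\mu_j\oplus C_j\|\leq2\epsilon n^{-1/2}$ and $\|C_j-\lambda_j\|<\epsilon$. As $R$ does not depend on $n$, conjugation by $R\oplus I$ shows for large $n$ that $T\succ Y'$ for some $Y'$ within $\epsilon$ of $X\oplus N\oplus C_1\oplus\cdots\oplus C_m$. The latter operator is within $\epsilon$ of $X\oplus D$ for a normal matrix $D$ with $\sigma(D)\subseteq\Sigma$, and $X\oplus D$ is approximately unitarily equivalent to $X$.
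\end{proof}

\section{Similarity to Almost Normal Matrices}
\label{sec:MATRICES}

The construction in Section \ref{sec:BORDERINGS} will produce an operator $\left[\begin{smallmatrix}X'&c\\d&G\end{smallmatrix}\right]$ in which $X'$ is close to $X$ and $c(z-G)^{-1}d$ is small away from the essential spectrum. It gives no control on the size of the matrix $G$ or on the norms of $c$, $d$, and $G$. The purpose of this section is to show that no such control is needed (see Proposition \ref{cleanup}). We will use the following theorem of Lin.

\begin{thm}[\cite{Li}]
\label{lin}
For every $\epsilon>0$ there is a $\delta>0$ such that every matrix $A$, of any size, with $\|A\|\leq1$ and $\|A^*A-AA^*\|<\delta$ is within $\epsilon$ of a normal matrix.
\end{thm}

To make the self-commutator small we use the equation $A'=[[A^*,A],A]$. This equation and the fact that it does not increase the norm are due to Haagerup (see \cite[Section 2]{HS} and \cite{Iz}). The estimates we require are obtained by treating it as a heat equation.

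\begin{lem}
\label{flow}
Let $A$ be a matrix with $\|A\|\leq1$ and let $t>0$. There is an invertible matrix $W$ such that
\begin{enumerate}
\item $\|W\|\leq e^t$ and $\|W^{-1}\|\leq e^t$,
\item $\|WYW^{-1}\|\leq\|Y\|$ for every $Y$ that commutes with $A$, and
\item the self-commutator of $WAW^{-1}$ has norm at most $(2t)^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the maximal solution, for $t\geq0$ and in the invertible matrices, of
\[
W_t'=H_tW_t,\qquad W_0=I,\qquad\text{where }A_t:=W_tAW_t^{-1}\text{ and }H_t:=[A_t^*,A_t].
\]
With $Q_t:=A_t^*A_t+A_tA_t^*$, define
\[
\mathcal{L}_t(Y):=-[A_t^*,[A_t,Y]]-[A_t,[A_t^*,Y]]=2A_t^*YA_t+2A_tYA_t^*-Q_tY-YQ_t.
\]
For $h\geq0$ the map $\exp(h\mathcal{L}_t)$ is unital by the first expression, and completely positive by the second expression and the Lie product formula. For $s\leq t$ let $\mathcal{P}_{t,s}$ be the map that sends $Y_s$ to $Y_t$ along the solutions of $Y_t'=\mathcal{L}_t(Y_t)$. It is a limit of compositions of such exponentials, so it is unital and completely positive.

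Suppose $Y$ commutes with $A$. Then $Y_t:=W_tYW_t^{-1}$ commutes with $A_t$, and the Jacobi identity gives $\mathcal{L}_t(Y_t)=[H_t,Y_t]=Y_t'$. Hence $Y_t=\mathcal{P}_{t,0}(Y)$, which proves (2) for $W=W_t$. In particular $\|A_t\|\leq1$ and $\|H_t\|\leq1$. This proves (1) and shows that the solution exists for all $t\geq0$.

We have $A_t'=\mathcal{L}_t(A_t)$ and $(A_t^*)'=\mathcal{L}_t(A_t^*)$. The product rule
\[
\mathcal{L}_t(YZ)=\mathcal{L}_t(Y)Z+Y\mathcal{L}_t(Z)-2[A_t^*,Y][A_t,Z]-2[A_t,Y][A_t^*,Z]
\]
therefore gives
\[
(A_t^*A_t)'=\mathcal{L}_t(A_t^*A_t)-2H_t^2\qquad\text{and}\qquad(A_tA_t^*)'=\mathcal{L}_t(A_tA_t^*)-2H_t^2.
\]
Subtracting shows $H_t=\mathcal{P}_{t,s}(H_s)$, so $H_t^2\leq\mathcal{P}_{t,s}(H_s^2)$ by Kadison's inequality. By variation of constants,
\[
0\leq A_t^*A_t=\mathcal{P}_{t,0}(A^*A)-2\int_0^t\mathcal{P}_{t,s}(H_s^2)\,ds\leq I-2tH_t^2,
\]
which proves (3).
\end{proof}

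We now combine these results with the observability norm of linear systems theory.

\begin{prop}
\label{cleanup}
Let $O$ and $O_1$ be bounded open subsets of $\CC$ with $\overline{O}\subseteq O_1$ and let $\eta>0$. There is a $\delta>0$ with the following property. Suppose $G$ is a matrix on $\CC^n$ with $\sigma(G)\subseteq O$, and $c:\CC^n\to\Hil$ and $d:\Hil\to\CC^n$ are operators with
\[
\|c(z-G)^{-1}d\|\leq\delta\qquad\text{for all }z\notin O.
\]
Then there are an invertible matrix $W$ and a normal matrix $N$ with $\sigma(N)\subseteq O_1$ such that $\|WGW^{-1}-N\|$, $\|cW^{-1}\|$, and $\|Wd\|$ are less than $\eta$.
\end{prop}

\begin{proof}
Fix a polygonal cycle $\Gamma$ in $O_1\setminus\overline{O}$ with winding number one on $\overline{O}$ and zero off $O_1$. Given $\delta$, $G$, $c$, and $d$, define $\tilde c:\CC^n\to\Hil\oplus\CC^n$ by $\tilde c\xi:=(c\xi,\theta\xi)$, where $\theta>0$ is so small that $\|\tilde c(z-G)^{-1}d\|\leq2\delta$ on $\Gamma$. Let $f_\xi(z):=\tilde c(z-G)^{-1}\xi$. As $\tilde c$ is injective, there is an invertible matrix $W_0$ with
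\[
\|W_0\xi\|^2=\frac1\delta\int_\Gamma\|f_\xi(z)\|^2\,|dz|.
\]
For $\zeta\notin O_1$ we have the identities
\begin{align*}
\tilde c\xi&=\frac1{2\pi i}\int_\Gamma f_\xi(z)\,dz,& f_{G\xi}(z)&=zf_\xi(z)-\tilde c\xi,\\
f_\xi(\zeta)&=\frac1{2\pi i}\int_\Gamma\frac{f_\xi(z)}{\zeta-z}\,dz,& f_{(\zeta-G)^{-1}\xi}(z)&=\frac{f_\xi(z)-f_\xi(\zeta)}{\zeta-z}.
\end{align*}
Hence there is a constant $C$, depending only on $\Gamma$ and $O_1$, such that $G_0:=W_0GW_0^{-1}$ satisfies
\[
\|G_0\|\leq C,\quad\sup_{\zeta\notin O_1}\|(\zeta-G_0)^{-1}\|\leq C,\quad\|cW_0^{-1}\|\leq C\sqrt\delta,\quad\|W_0d\|\leq C\sqrt\delta.
\]

Apply Lemma \ref{flow} to $C^{-1}G_0$ to obtain $W_1$, and let $W:=W_1W_0$. By Theorem \ref{lin} the parameter $t$ can be chosen, depending only on $C$ and $\eta$, so that $\|WGW^{-1}-N\|<\min\{\eta,C^{-1}\}$ for a normal matrix $N$. Part (2) of Lemma \ref{flow} gives $\|(\zeta-WGW^{-1})^{-1}\|\leq C$ for $\zeta\notin O_1$, so $\sigma(N)\subseteq O_1$. Finally $\|cW^{-1}\|$ and $\|Wd\|$ are at most $Ce^t\sqrt\delta$. Thus any $\delta$ with $Ce^t\sqrt\delta<\eta$ has the required property.
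\end{proof}

\section{Borderings of Fredholm Families}
\label{sec:BORDERINGS}

In this section we construct the operator $Y$ required by Lemma \ref{summands} (see Proposition \ref{core}). Where $z-T$ and $z-X$ are invertible, the idea is to approximate the difference of their inverses by a rational function and to realize that function by a matrix. To do this inside the spectrum we need a substitute for the inverse. The following notion is also known as a Grushin problem (see \cite{SZ}).

\begin{defn}
Let $A:\Hil_1\to\Hil_2$. A \emph{bordering} of $A$ is an operator
\[
(A;R,S,B):=\begin{bmatrix}A&-S\\R&B\end{bmatrix}:\Hil_1\oplus\Hil\to\Hil_2\oplus\Hil.
\]
If it is invertible, its \emph{corner} is the $(2,2)$-entry of its inverse. Two borderings are \emph{equivalent} if neither is invertible, or if both are invertible and have the same corner.
\end{defn}

For example $(A;I,I,0)$ is always invertible with corner $A$. We write $[R_1,R_2]$ for a row of operators and $[S_1;S_2]$ for a column.

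\begin{lem}
\label{operations}
The bordering $(A;R,S,B)$ is equivalent to
\begin{enumerate}
\item $(UAV;RV,US,B)$ whenever $U$ and $V$ are invertible,
\item $(A;R+ZA,S,B-ZS)$ and $(A;R,S+AZ',B-RZ')$ for all $Z$ and $Z'$, and
\item $(A_1;R_1,S_1,B+R_2A_2^{-1}S_2)$ whenever $A=A_1\oplus A_2$ with $A_2$ invertible, $R=[R_1,R_2]$, and $S=[S_1;S_2]$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication on the left by $\left[\begin{smallmatrix}U&0\\Z&I\end{smallmatrix}\right]$ and on the right by $\left[\begin{smallmatrix}V&-Z'\\0&I\end{smallmatrix}\right]$ affects neither invertibility nor the $(2,2)$-entry of the inverse. This proves (1) and (2). For (3), use (2) to replace $R_2$ and $S_2$ with zero, after which $A_2$ is an invertible direct summand.
\end{proof}

For the rest of this section we fix a non-empty compact set $\Sigma\subseteq\CC$, a finite set $\Lambda$ of isolated points of $\Sigma$, and a non-empty bounded open set $O'$ containing $\Sigma\setminus\Lambda$. We also fix open disks $\Delta_\lambda$ centred at the points $\lambda\in\Lambda$, and we assume that their closures are disjoint from each other and from $\overline{O'}$. Let
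\[
O:=O'\cup\bigcup_{\lambda\in\Lambda}\Delta_\lambda\qquad\text{and}\qquad F:=\CC\setminus O.
\]
The letters $\Phi$ and $\Psi$ will denote components of $\CC\setminus\Sigma$ that meet $F$. There are finitely many of these. We say $\Delta_\lambda$ is \emph{attached} to $\Phi$ if $\partial\Delta_\lambda\subseteq\Phi$. Let $F_\Phi:=F\cap\Phi$ and let $F_\Phi^+$ be the union of $F_\Phi$ and the disks attached to $\Phi$. These sets are closed, they are compact if $\Phi$ is bounded, and the sets $F^+_\Phi$ partition $\CC\setminus O'$.

A function is holomorphic on a closed set if it is holomorphic on a neighbourhood of that set. We use Runge's Theorem in the form given by Riemann sums of the Cauchy integral: a Banach space valued function holomorphic on a compact set $K\subseteq\CC$ is a uniform limit on $K$ of sums $\sum_jc_j(z-\mu_j)^{-1}$ with $\mu_j\notin K$. The same holds for a compact subset of the Riemann sphere containing $\infty$ if a constant term is allowed. If the values of the function are compact operators, the coefficients may be taken to have finite rank.

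Lemma \ref{summands} provides arbitrary matrices near the cluster points of $\Sigma$, but at an isolated point only scalar matrices are available. This is the reason for the following definition.

\begin{defn}
A holomorphic function on $F_\Phi$ is \emph{tame} if it extends to a function that is holomorphic on $F_\Phi^+$ except for at most simple poles at points of $\Lambda$. A function on $F$ is tame if it is tame on every $F_\Phi$.
\end{defn}

Suppose $T$ is admissible with $\sigma_e(T)=\Sigma$, and $B$ is holomorphic on $F_\Phi$ with $\pi(B(z))=(z-\pi(T))^{-1}$. For each disk $\Delta_\lambda$ attached to $\Phi$, expand $B$ in a Laurent series on an annulus about $\partial\Delta_\lambda$. Let $B^\flat$ be the sum, over these disks, of all terms of degree at most $-2$. Then $B^\flat$ is holomorphic on $F_\Phi$ and $B-B^\flat$ is tame. Moreover $B^\flat$ takes compact values, since the resolvent of $\pi(T)$ has a simple pole at each $\lambda\in\Lambda$.

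We next reduce borderings of $z-T$ to borderings of finite rectangular matrices. Let $0_{p\times q}$ denote the zero map from $\CC^q$ to $\CC^p$, where $p$ or $q$ may be zero.

\begin{lem}
\label{reduction}
Let $T$ be an operator with $\sigma_e(T)=\Sigma$. Let $q=q_\Phi$ and $p=p_\Phi$ be the minimal dimensions of the kernel and cokernel of $z-T$ for $z\in\Phi$. Then $T\cong T_0\oplus\bigoplus_\Phi M_\Phi$, where $M_\Phi$ is a matrix with $\sigma(M_\Phi)\subseteq F_\Phi$ and
\begin{equation}
\label{nullity}
\nul\left((T-\lambda)^k\right)=kq+\nul\left((M_\Phi-\lambda)^k\right)\qquad(\lambda\in F_\Phi,\ k\geq1).
\end{equation}
Furthermore, if $T_0$ acts on $\Hil_0$, there are holomorphic functions $u(z):\CC^q\to\Hil_0$, $v(z):\Hil_0\to\CC^p$, and $L(z)\in\mathcal{B}(\Hil_0)$ on each $F_\Phi$ such that
\begin{enumerate}
\item $(z-T_0)u(z)=0$ and $u$ has a holomorphic left inverse $u^\dagger$,
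\item $v(z)(z-T_0)=0$ and $v$ has a holomorphic right inverse $v^\dagger$,
\item $\pi(L(z))=(z-\pi(T_0))^{-1}$, and
\item every bordering $((z-T_0)\oplus A_1;[R,R_1],[S;S_1],B)$ with $z\in F_\Phi$ is equivalent to
\[
\left(0_{p\times q}\oplus A_1;[Ru(z),R_1],[v(z)S;S_1],B+RL(z)S\right).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Kato's decomposition \cite[Theorem 4]{Ka}, a Fredholm operator is a (not necessarily orthogonal) direct sum of a nilpotent matrix and an operator $A_0$ such that $\nul(A_0-z)=\nul(A_0)$ for small $z$ and $\nul(A_0^k)=k\nul(A_0)$ for all $k$. Hence $\nul(z-T)=q$ on $\Phi$ except on a bounded set with no cluster point in $\Phi$. Finitely many exceptional points lie in $F$. Splitting off the nilpotent part at each of them and applying \eqref{split} gives the decomposition and \eqref{nullity}.

The nullity of $z-T_0$ equals $q$ on a connected open set containing $F_\Phi$. There the kernels of $z-T_0$ and of its transpose form holomorphic vector bundles. These are trivial, as is every holomorphic vector bundle on a non-compact Riemann surface (see \cite[Theorem 30.4]{Fo}). Choosing frames gives an injective $u(z)$ with range $\ker(z-T_0)$ and a surjective $v(z)$ with kernel $\ran(z-T_0)$. A holomorphic family of left (or right) invertible operators on a planar domain has a holomorphic left (or right) inverse by \cite{Sh}, which gives $u^\dagger$ and $v^\dagger$. Define $L$ by
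\[
\begin{bmatrix}z-T_0&v^\dagger(z)\\u^\dagger(z)&0\end{bmatrix}^{-1}=\begin{bmatrix}L(z)&u(z)\\v(z)&0\end{bmatrix}.
\]
Thus $L(z)$ vanishes on $\ran(v^\dagger(z))$ and inverts $z-T_0:\ker(u^\dagger(z))\to\ker(v(z))$, so (3) holds. Decompose the domain of $z-T_0$ as $\ran(u(z))\dotplus\ker(u^\dagger(z))$ and the codomain as $\ran(v^\dagger(z))\dotplus\ker(v(z))$. Then $z-T_0$ is the direct sum of $0_{p\times q}$ and an invertible operator, so (4) follows from parts (1) and (3) of Lemma \ref{operations}.
\end{proof}

The rectangular matrices obtained from $T$ and from $X$ will be compared by means of the next lemma, which is a relative of Pokrzywa's theorem on orbits of matrix pencils \cite{Po}. A square polynomial matrix is \emph{unimodular} if it has a polynomial inverse. For polynomial matrices $A$ and $A'$ we write $A\trianglerighteq A'$ if, for some $m,m'\geq0$, the matrix $A'\oplus I_{m'}$ is a locally uniform limit of matrices $U(A\oplus I_m)V$ with $U$ and $V$ unimodular. This relation is transitive and respects direct sums. If $A(z)=0_{p\times q}\oplus(z-M)$, let
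\[
\nu_A(\lambda,k):=kq+\nul\left((M-\lambda)^k\right)\qquad(\lambda\in\CC,\ k\geq0).
\]

\begin{lem}
\label{pencil}
Let $A(z)=0_{p\times q}\oplus(z-M)$ and $A'(z)=0_{p'\times q'}\oplus(z-M')$. If $q-p=q'-p'$, $p'+q'\geq1$, and $\nu_A\leq\nu_{A'}$, then $A\trianglerighteq A'$.
\end{lem}

\begin{proof}
We will modify $M$ and $M'$ several times. At each stage $k_\lambda$ denotes the size of the largest Jordan block of $M$ at $\lambda$ (zero if there is none), $f$ denotes the minimal polynomial of $M$, and $C_f$ denotes the companion matrix of $f$. Up to identity summands and unimodular factors, $z-C_f$ is the $1\times1$ matrix $f$. Multiplying $f$ by scalars that tend to zero shows $z-C_f\trianglerighteq0_{1\times1}$. This is also valid when $f=1$.

First we reduce to the case $p+q\geq1$. Suppose $p=q=0$, so $p'=q'\geq1$. The matrix $M$ is similar to $M_1\oplus C_f$ for some $M_1$, so $A\trianglerighteq A_1:=0_{1\times1}\oplus(z-M_1)$. We have $\nu_{A_1}(\lambda,k)=\nu_A(\lambda,k)$ for $k\leq k_\lambda$. Thereafter $\nu_{A_1}(\lambda,k)$ increases by one at each step, whereas $\nu_{A'}(\lambda,k)$ increases by at least $q'$. Thus $\nu_{A_1}\leq\nu_{A'}$ and we may replace $A$ with $A_1$.

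Next we reduce to the case $(p',q')=(p,q)$. Taking $\lambda\notin\sigma(M)\cup\sigma(M')$ shows $q'\geq q$. Let $M''$ be the direct sum of $M'$ and $q'-q$ copies of $C_f$, and let $A'':=0_{p\times q}\oplus(z-M'')$. Then $A''\trianglerighteq A'$, and $\nu_{A''}(\lambda,k)=\nu_{A'}(\lambda,k)$ for $k\leq k_\lambda$. Thereafter $\nu_A(\lambda,k)$ increases by exactly $q$ at each step and $\nu_{A''}(\lambda,k)$ by at least $q$. Thus $\nu_A\leq\nu_{A''}$ and we may replace $A'$ with $A''$.

Now $\nul((M-\lambda)^k)\leq\nul((M'-\lambda)^k)$ for all $\lambda$ and $k$. Suppose the algebraic multiplicity $m$ of some $\lambda$ in $M$ is less than that in $M'$. Then $\nul((M'-\lambda)^{k_\lambda+1})\geq m+1$, since otherwise the nullities of the powers of $M'-\lambda$ would stabilize at $m$. Hence the inequalities persist if a Jordan block of $M$ at $\lambda$ of size $k_\lambda$ is replaced with one of size $k_\lambda+1$. This replacement is permitted by $\trianglerighteq$. Indeed, if $q\geq1$ and $h:=(z-\lambda)^{k_\lambda}$, then
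\[
[h,0]\begin{bmatrix}z-\lambda&\theta\\1&0\end{bmatrix}=[(z-\lambda)h,\theta h]\to[(z-\lambda)h,0]\qquad\text{as }\theta\to0,
\]
and if $p\geq1$ we use the transpose of this identity. After finitely many replacements all the algebraic multiplicities agree. Theorem \ref{compact} then shows that $M'$ is a limit of matrices similar to $M$, so $A\trianglerighteq A'$.
\end{proof}

We can now approximate $z-X$ by the corner of a tame bordering of the rectangular matrix that belongs to $T$.

\begin{lem}
\label{model}
Let $T$ and $X$ be admissible with $T\sim_eX$ and $\sigma_e(T)=\Sigma$. Assume $X\in\mathcal{B}(\Hil)$ is equal to the direct sum given for it by Lemma \ref{reduction}. Suppose $\Phi\subseteq\sigma(X)$ and
\begin{equation}
\label{dominate}
\nul\left((T-\lambda)^k\right)\leq\nul\left((X-\lambda)^k\right)\qquad(\lambda\in\Phi,\ k\geq1).
\end{equation}
Let $A(z):=0_{p\times q}\oplus(z-M_\Phi)$ be given by Lemma \ref{reduction} for $T$, and let $\delta>0$. Then there are polynomials $r(z):\CC^q\to\Hil$ and $s(z):\Hil\to\CC^p$, constant operators $a$ and $b$, and a tame function $B$ on $F_\Phi$ with $\pi(B(z))=(z-\pi(X))^{-1}$, such that for every $z\in F_\Phi$ the bordering
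\[
(A(z);[r(z),a],[s(z);b],B(z))
\]
is invertible with corner within $\delta$ of $z-X$.
\end{lem}

\begin{proof}
Write $X=X_0\oplus\bigoplus_\Psi M'_\Psi$, and let $A'(z):=0_{p'\times q'}\oplus(z-M_\Phi')$ be given by Lemma \ref{reduction} for $X$. Since $\Phi\subseteq\sigma(X)$, the set $F_\Phi$ is compact and $p'+q'\geq1$. Since the indices agree, $q-p=q'-p'$. By \eqref{dominate} we have $q\leq q'$, and together with \eqref{nullity} this gives $\nu_A\leq\nu_{A'}$. Hence $A\trianglerighteq A'$ by Lemma \ref{pencil}.

Begin with $(z-X;I,I,0)$, apply part (4) of Lemma \ref{reduction}, and delete the invertible blocks $z-M'_\Psi$ with $\Psi\neq\Phi$. We obtain an invertible bordering $(A';[r,a],[s;b],B)$ with corner $z-X$, where $a$ and $b$ are constant, $r$, $s$, and $B$ are holomorphic on $F_\Phi$, and $\pi(B(z))=(z-\pi(X))^{-1}$. We will alter it finitely many times, by equivalences and by perturbations that may be taken as small as we please. By the compactness of $F_\Phi$, invertibility will be preserved and the total change in the corner will be less than $\delta$.

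First we make $B$ tame. By Runge's Theorem we may assume that $r$ and $s$ are rational with poles off $F_\Phi$. By approximating $B^\flat$ we may also assume that
\[
B(z)=B_0(z)+\sum_j\frac{x_jy_j^*}{z-\mu_j},
\]
where $B_0$ is tame and the $\mu_j$ are finitely many distinct points off $F_\Phi$ that are not poles of $r$ or $s$. Suppose $p'\geq1$ and let $e$ be a unit vector in $\CC^{p'}$. Replace $s$ with
\[
s(z)+\theta\sum_j\frac{ey_j^*}{z-\mu_j}
\]
for a small $\theta>0$. Choose an $\Hil$-valued polynomial $w$ with $w(\mu_j)=\theta^{-1}x_j$ for all $j$ that vanishes at each of the other poles of $s$ to at least the order of that pole. The row of $A'$ corresponding to $e$ is zero. So part (2) of Lemma \ref{operations} allows us to replace $B$ with $B-we^*s$ and leave the other entries unchanged. The rational function $\sum_jx_jy_j^*(z-\mu_j)^{-1}-w(z)e^*s(z)$ has no poles in $\CC$, so the new $B$ is tame. If $p'=0$ then $q'\geq1$, and we argue in the same way with a zero column. That is, for a unit vector $e\in\CC^{q'}$ we add $\theta\sum_jx_je^*(z-\mu_j)^{-1}$ to $r$ and subtract $rew$ from $B$, where $w$ now takes values in the dual of $\Hil$ and $w(\mu_j)=\theta^{-1}y_j^*$.

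Since $r$ and $s$ border a zero block, part (1) of Lemma \ref{operations} allows us to multiply them by their denominators. Thus we may assume they are polynomials.

Finally we exchange $A'$ for $A$. Replace $A'$ with $A'\oplus I_{m'}$, bordering the new summand by zeros, and then with a nearby matrix $U(A\oplus I_m)V$ where $U$ and $V$ are unimodular. Parts (1) and (3) of Lemma \ref{operations} remove $U$, $V$, and $I_m$. The result is a bordering $(A;[r,R_1],[s;S_1],B)$ in which $r$, $s$, $R_1$, and $S_1$ are polynomials. Polynomial division gives
\[
R_1(z)=a+Z(z)(z-M_\Phi)\qquad\text{and}\qquad S_1(z)=b+(z-M_\Phi)Z'(z)
\]
with new constants $a$ and $b$ and polynomials $Z$ and $Z'$. Part (2) of Lemma \ref{operations} replaces $R_1$ and $S_1$ with $a$ and $b$. The steps in this paragraph change $B$ only by polynomials with finite rank coefficients, so $B$ remains tame. No step of the proof has changed $\pi(B(z))$.
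\end{proof}

The following is the main result of this section.

\begin{prop}
\label{core}
Let $T$ and $X$ be admissible with $T\sim_eX$ and $\sigma_e(T)=\Sigma$. Suppose that for each $\Phi$ either
\begin{enumerate}
\item[(a)] $F_\Phi^+$ is disjoint from $\sigma(T)\cup\sigma(X)$, or
\item[(b)] $\Phi\subseteq\sigma(X)$ and \eqref{dominate} holds.
\end{enumerate}
Let $\eta>0$ and let $O_1$ be a bounded open set containing $\overline{O}$. Then there are a matrix $G$ with $\sigma(G)\subseteq O'$, a normal matrix $N$ with $\sigma(N)\subseteq O_1$, and an operator $Y$ such that $T\oplus G\succ Y$ and $\|Y-X\oplus N\|<\eta$.
\end{prop}

\begin{proof}
As $\eta$ is arbitrary, we may replace $T$ and $X$ with the direct sums given by Lemma \ref{reduction}. Write $T=T_0\oplus M$ with $M:=\bigoplus_\Phi M_\Phi$, and let $\Hil$ be the space on which $X$ acts. In case (a) we have $p_\Phi=q_\Phi=0$, the summand $M_\Phi$ is absent, and no disk is attached to $\Phi$. The unbounded component is of this type. Fix $\delta\in(0,\eta/8)$ such that $4\delta$ has the property in Proposition \ref{cleanup} for $O$, $O_1$, and $\eta/4$.

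\emph{Step 1: a bordering on all of $F$.} For each $\Phi$ of type (b), let $r$, $s$, $a_\Phi$, $b_\Phi$, and $B_\Phi$ be given by Lemma \ref{model}. Let $a$ be the row of the operators $a_\Phi$ and let $b$ be the column of the operators $b_\Phi$. For $z\in F_\Phi$ define
\[
B(z):=\begin{cases}(z-X)^{-1}-a(z-M)^{-1}b&\text{in case (a)},\\ B_\Phi(z)-\sum_{\Psi\neq\Phi}a_\Psi(z-M_\Psi)^{-1}b_\Psi&\text{in case (b)}.\end{cases}
\]
Then $B$ is tame on $F$ and $\pi(B(z))=(z-\pi(X))^{-1}$. By part (3) of Lemma \ref{operations}, the bordering
\begin{equation}
\label{global}
\left(0_{p\times q}\oplus(z-M);[r(z),a],[s(z);b],B(z)\right)
\end{equation}
is invertible with corner within $\delta$ of $z-X$ for all $z\in F$. Here $p$, $q$, $r$, and $s$ depend on the component that contains $z$.

Fix $\mu\in O'$ and let $\|E\|_*:=\sup_{z\in F}|z-\mu|^2\|E(z)\|$ for a function $E$ on $F$. We claim there is a $\gamma>0$ such that \eqref{global} remains invertible on $F$, with corner within $2\delta$ of $z-X$, whenever $r$ and $s$ are changed uniformly by at most $\gamma$ and $B$ is replaced with $B+E$ where $\|E\|_*\leq3\gamma$. On the bounded sets $F_\Phi$ this follows from compactness. On the unbounded one, the new corner is
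\[
\left((z-X)^{-1}+E(z)\right)^{-1}=(z-X)-\left(I+(z-X)E(z)\right)^{-1}(z-X)E(z)(z-X),
\]
and the claim follows as $\|z-X\|/|z-\mu|$ and $1/|z-\mu|$ are bounded on $F$.

\emph{Step 2: replacing $r$ and $s$ with constants.} By Lemma \ref{cutdown}, $T_0$ is admissible and $T_0\sim_eX$. By the resolvent identity we may therefore assume, after a unitary equivalence, that $T_0$ acts on $\Hil$ and
\begin{equation}
\label{essclose}
\left\|(z-\pi(X))^{-1}-(z-\pi(T_0))^{-1}\right\|_*<\gamma.
\end{equation}
Let $u$, $v$, and $L$ be as in Lemma \ref{reduction} for $T_0$, and let $K$ be the union of the compact sets $F_\Phi$ of type (b). Note that $L^\flat=0$ on $F\setminus K$.

By Runge's Theorem, $v^\dagger s$ can be approximated uniformly on $K$ by $f(z)^{-1}\sum_jz^jC_j$, where the finitely many operators $C_j$ have finite rank and $f$ is a scalar polynomial with no zeros in $K$. The operator $S_1:=\sum_jT_0^jC_j$ has finite rank, and $v(z)S_1=v(z)\sum_jz^jC_j$ since $v(z)T_0=zv(z)$. Thus we may arrange that $\sup_K\|f^{-1}vS_1-s\|<\gamma$. In the same way, by approximating $ru^\dagger$ and using $T_0u(z)=zu(z)$, we find a finite rank operator $R_1$ and a scalar polynomial $g$ with no zeros in $K$ such that $\sup_K\|g^{-1}R_1u-r\|<\gamma$.

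For $t>0$ and a finite rank projection $P$ let
\[
R:=tR_1+I-P\qquad\text{and}\qquad S:=tS_1+I-P.
\]
Choose $t$ so small that $t\|S_1\|\leq1$ and $2t\|R_1\|\|L^\flat\|_*<\gamma$. The functions $u$, $v$, and $L^\flat$ are continuous with compact values, so $(I-P)u$, $v(I-P)$, and $(I-P)L^\flat$ tend to zero uniformly on $K$ as $P$ increases to $I$. Hence we can choose $P$ so that
\begin{equation}
\label{constants}
\sup_K\left\|(tg)^{-1}Ru-r\right\|<\gamma,\quad\sup_K\left\|(tf)^{-1}vS-s\right\|<\gamma,\quad\|RL^\flat S\|_*<\gamma.
\end{equation}

\emph{Step 3: the matrix $G$.} The function $\rho:=B-R(L-L^\flat)S$ is tame on $F$, and $\|\pi\circ\rho\|_*<\gamma$ by \eqref{essclose}. Near infinity $\rho(z)=z^{-1}C+O(|z|^{-2})$, where $C:=I-ab-RS$ has finite rank. Thus
\[
h(z):=(z-\mu)^2\rho(z)-(z-\mu)C
\]
is tame, is holomorphic at infinity, and satisfies $\sup_F\|\pi\circ h\|<\gamma$. As finite rank projections $Q$ increase to $I$, the norms $\|(I-Q)h(z)(I-Q)\|$ decrease to $\|\pi(h(z))\|$. By Dini's Theorem on $F\cup\{\infty\}$, there is a $Q$ with $\sup_F\|(I-Q)h(I-Q)\|<\gamma$.

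The function $h-(I-Q)h(I-Q)$ extends to $\CC\setminus O'$ with finite rank values, apart from simple poles in $\Lambda$ with finite rank residues. Subtract these poles, apply Runge's Theorem on $(\CC\setminus O')\cup\{\infty\}$, and restore the poles. We obtain a rational function $h_1$, bounded at infinity and with finite rank coefficients, such that $\sup_F\|h_1-h\|<2\gamma$. Its poles lie in $O'$, apart from simple poles in $\Lambda$. Let
\[
\rho_1(z):=\frac{C}{z-\mu}+\frac{h_1(z)}{(z-\mu)^2},
\]
so that $\|\rho_1-\rho\|_*<2\gamma$. The function $\rho_1$ is a finite sum of terms $xy^*(z-\zeta)^{-k}$, and $(z-\zeta)^{-k}$ is an entry of the resolvent of a $k\times k$ Jordan block at $\zeta$. Therefore
\[
\rho_1(z)=a'(z-D\oplus G)^{-1}b'
\]
for some operators $a'$ and $b'$, a diagonal matrix $D$ with entries in $\Lambda$, and a matrix $G$ with $\sigma(G)\subseteq O'$. Moreover $a'b'=\lim_{z\to\infty}z\rho_1(z)=C$.

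Define
\[
\widetilde T:=T_0\oplus M\oplus(D\oplus G),\qquad\widetilde R:=[R,a,a'],\qquad\widetilde S:=[S;b;b'].
\]
Then $\widetilde R\widetilde S=I$, and $T\oplus G\succ\widetilde T$ since $T$ is admissible. Let $z\in F$. In the bordering $(z-\widetilde T;\widetilde R,\widetilde S,0)$, delete the invertible block $z-D\oplus G$, apply part (4) of Lemma \ref{reduction}, and rescale the rows and columns of the zero block. This gives the equivalent bordering
\[
\left(0_{p\times q}\oplus(z-M);\left[(tg)^{-1}Ru,a\right],\left[(tf)^{-1}vS;b\right],\rho_1+RLS\right),
\]
where the zero block and its borders are absent if $z\notin K$. Since
\[
\rho_1+RLS-B=(\rho_1-\rho)+RL^\flat S,
\]
it follows from \eqref{constants} and the choice of $\gamma$ that $(z-\widetilde T;\widetilde R,\widetilde S,0)$ is invertible with corner within $2\delta$ of $z-X$ for all $z\in F$.

\emph{Step 4: the operator $Y$.} As $R-I$ has finite rank, $\mathcal{E}:=\ker(\widetilde R)$ is finite dimensional. As $\widetilde R\widetilde S=I$, the map $V(x,\xi):=\widetilde Sx+\xi$ is an invertible operator from $\Hil\oplus\mathcal{E}$ onto the space of $\widetilde T$, with $\widetilde RV=[I,0]$ and $V^{-1}\widetilde S=[I;0]$. As $S-I$ has finite rank, so does $V^*V-I$. Hence
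\[
\widetilde T\cong Y_0:=V^{-1}\widetilde TV=\begin{bmatrix}X'&c\\d&G'\end{bmatrix},
\]
and $(z-\widetilde T;\widetilde R,\widetilde S,0)$ is equivalent to
\[
\begin{bmatrix}z-X'&-c&-I\\-d&z-G'&0\\I&0&0\end{bmatrix}.
\]
This operator is invertible exactly when $z-G'$ is, in which case its corner is $z-X'-c(z-G')^{-1}d$. Consequently $\sigma(G')\subseteq O$ and
\[
\|X'-X+c(z-G')^{-1}d\|\leq2\delta\qquad(z\notin O).
\]
Letting $z\to\infty$ gives $\|X'-X\|\leq2\delta<\eta/4$, and so $\|c(z-G')^{-1}d\|\leq4\delta$ for all $z\notin O$. Let $W$ and $N$ be given by Proposition \ref{cleanup} and let $Y:=(I\oplus W)Y_0(I\oplus W)^{-1}$. Then $T\oplus G\succ Y$, and each of the four entries of $Y-X\oplus N$ has norm less than $\eta/4$.
\end{proof}

\section{Closed $\UK$-Orbits of Essentially Normal Operators}
\label{sec:ORBITS}

We are now in a position to give the classification. We state it first for essentially normal operators and then in the generality in which it will be proved. Throughout this section $\Hil$ is infinite dimensional.

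\begin{thm}
\label{main}
Let $T\in\mathcal{B}(\Hil)$ be essentially normal and let $X\in\mathcal{B}(\Hil)$. Then $X\in\overline{\UK(T)}$ if and only if
\begin{enumerate}
\item $X$ is essentially normal and $\sigma_e(X)=\sigma_e(T)$,
\item $\ind(X-\lambda)=\ind(T-\lambda)$ for all $\lambda\notin\sigma_e(T)$,
\item $\nul((X-\lambda)^k)\geq\nul((T-\lambda)^k)$ for all $\lambda\notin\sigma_e(T)$ and $k\geq1$, and
\item $\rank((X-\lambda)^kE_\lambda(X))\leq\rank((T-\lambda)^kE_\lambda(T))$ for every isolated point $\lambda$ of $\sigma(X)$ and every $k\geq0$.
\end{enumerate}
Equivalently, $X\in\overline{\UK(T)}$ if and only if $X\in\overline{\mathcal{S}(T)}$ and \textup{(1)} holds.
\end{thm}

\begin{thm}
\label{main2}
Let $T\in\mathcal{B}(\Hil)$ be admissible and let $X\in\mathcal{B}(\Hil)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X\in\overline{\UK(T)}$,
\item[(ii)] $T\sim_eX$ and $X\in\overline{\mathcal{S}(T)}$,
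\item[(iii)] $T\sim_eX$ and conditions \textup{(3)} and \textup{(4)} of Theorem \ref{main} hold.
\end{enumerate}
\end{thm}

When the essential spectra and the indices agree, condition (3) implies $\sigma(T)\subseteq\sigma(X)$, so $E_\lambda(T)$ is defined in condition (4). Theorem \ref{main} follows from Theorem \ref{main2}. Indeed, for an essentially normal $T$, conditions (1) and (2) together say that $T\sim_eX$, and (2) follows from (1) by the continuity of the index if $X\in\overline{\mathcal{S}(T)}$.

It is immediate that (i) implies (ii). To see that (ii) implies (iii), let $T_n\in\mathcal{S}(T)$ converge to $X$. Condition (3) follows from the upper semicontinuity of the nullity at the Fredholm operator $(X-\lambda)^k$. For condition (4), let $f$ equal $(z-\lambda)^k$ near $\lambda$ and zero near the rest of $\sigma(X)$. The operators $f(T_n)$ are similar to $f(T)$ and converge to $f(X)$, so the lower semicontinuity of the rank applies.

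\begin{proof}[Proof of Theorem \ref{main2}]
It remains to show that (iii) implies (i). Let $\Sigma:=\sigma_e(T)=\sigma_e(X)$, let $\Sigma'$ be its set of cluster points, and fix $\epsilon>0$. As $\Sigma\setminus\Sigma'$ is countable, there is an $\epsilon'\in(0,\epsilon)$ such that no point of $\Sigma$ is at distance exactly $\epsilon'$ from $\Sigma'$. Let
\[
O':=\{z\in\CC\mid\dist(z,\Sigma')<\epsilon'\}\qquad\text{and}\qquad O_1:=\{z\in\CC\mid\dist(z,\Sigma)<\epsilon\},
\]
where $O'=\emptyset$ if $\Sigma'=\emptyset$. The set $\Lambda:=\Sigma\setminus O'$ is finite and disjoint from $\overline{O'}$. Choose open disks $\Delta_\lambda$ of radius less than $\epsilon$, centred at the points of $\Lambda$, whose closures are disjoint from each other and from $\overline{O'}$.

A component of $\CC\setminus\Sigma$ is either contained in $\sigma(X)$ or meets $\sigma(X)$ only in isolated points of $\sigma(X)$. Let $Z:=\partial\sigma(X)\setminus O'$. Thus $Z$ consists of the points of $\sigma(X)\setminus O'$ that lie in components of the second kind, together with those $\lambda\in\Lambda$ for which $\Delta_\lambda\setminus\{\lambda\}$ lies in a component of the second kind. Hence $Z$ is a finite disjoint union of sets $Z_1,\ldots,Z_n$ that are open and closed in $\sigma(X)$. Each $Z_j$ is either $\sigma(X)\cap\Delta_\lambda$ for some $\lambda\in\Lambda\cap Z$ or a single point outside $\Sigma$. By admissibility, the Riesz idempotents of $T$ and $X$ for these sets have self-adjoint images in the Calkin algebra. So \eqref{split} gives
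\begin{equation}
\label{pieces}
T\cong T'\oplus T_1\oplus\cdots\oplus T_n\qquad\text{and}\qquad X\cong X'\oplus X_1\oplus\cdots\oplus X_n,
\end{equation}
where $T_j$ and $X_j$ correspond to $Z_j$, and $\sigma(T')\subseteq\sigma(X')=\sigma(X)\setminus Z$.

We claim that $T_j\succ X_j$ for all $j$. Every $\mu\in Z\setminus\Sigma$ is isolated in $\sigma(X)$. Condition (3) for large $k$ and condition (4) for $k=0$ show that $E_\mu(T)$ and $E_\mu(X)$ have the same finite rank. Therefore $\sigma(T_j)=\sigma(X_j)=Z_j$. If $Z_j$ is a point outside $\Sigma$, then $T_j$ and $X_j$ are matrices of the same size. If $Z_j=\sigma(X)\cap\Delta_\lambda$, then $T_j-\lambda$ and $X_j-\lambda$ are compact operators on infinite dimensional spaces by admissibility, and $E_\lambda(T)$ and $E_\lambda(X)$ both have infinite rank when $\lambda$ is isolated in $\sigma(X)$. In either case the claim follows from condition (4) and Theorem \ref{compact}.

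If $\Sigma'=\emptyset$ then $\CC\setminus\Sigma$ is connected and unbounded, so $Z=\sigma(X)$ and the proof is complete. Otherwise $T'$ and $X'$ are admissible and $T'\sim_eX'$ by Lemma \ref{cutdown}. We apply Proposition \ref{core} to $T'$ and $X'$, with $\Sigma\setminus Z$ and $\Lambda\setminus Z$ in place of $\Sigma$ and $\Lambda$. To check its hypothesis, let $\Phi$ be a component of $\CC\setminus(\Sigma\setminus Z)$, so that $\Phi\setminus\Lambda$ is a component of $\CC\setminus\Sigma$. If $\Phi\setminus\Lambda\subseteq\sigma(X)$, then $\Phi$ is disjoint from $Z$ and (b) holds by condition (3). If not, then no disk $\Delta_\lambda$ with $\lambda\in\Lambda\setminus Z$ is attached to $\Phi$ and $(\sigma(X)\cap\Phi)\setminus O'\subseteq Z$, so (a) holds.

Thus for each $\eta>0$ there are a matrix $G$ with $\sigma(G)\subseteq O'$, a normal matrix $N$ with $\sigma(N)\subseteq O_1$, and an operator $Y'$ with $\|Y'-X'\oplus N\|<\eta$ such that
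\[
T\oplus G\succ Y'\oplus X_1\oplus\cdots\oplus X_n.
\]
The similarity for $X$ in \eqref{pieces} does not depend on $\eta$. Hence, for small $\eta$, there is an operator $Y$ with $T\oplus G\succ Y$ and $\|Y-X\oplus N\|<\epsilon$. Lemma \ref{summands} now gives $\dist(X,\UK(T))\leq2\epsilon$. Letting $\epsilon\to0$ proves (i).
\end{proof}

Although a similarity between two essentially normal operators need not be of the form unitary plus compact, the distinction disappears upon taking closures.

\begin{cor}
Similar essentially normal operators have the same closed $\UK$-orbit.
\end{cor}

\begin{proof}
Similar operators have the same essential spectrum and the same similarity orbit, so the last statement of Theorem \ref{main} applies.
\end{proof}

For many familiar operators the conditions of Theorem \ref{main} simplify considerably.

\begin{cor}
\label{coburn}
Let $T$ be an essentially normal operator such that $\sigma(T)$ has no isolated points and $T-\lambda$ is injective or surjective for each $\lambda\notin\sigma_e(T)$. Then $X\in\overline{\UK(T)}$ if and only if $X$ is essentially normal, $X$ has the same essential spectrum and Fredholm indices as $T$, and $\sigma(X)$ has no isolated points.
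\end{cor}

\begin{proof}
Assume conditions (1) and (2) of Theorem \ref{main}. Condition (3) is then automatic, since $\nul((T-\lambda)^k)=\max\{0,k\ind(T-\lambda)\}$. In particular $\sigma(T)\subseteq\sigma(X)$. An isolated point of $\sigma(X)$ therefore lies outside $\sigma(T)$ and violates condition (4) with $k=0$. If there is no such point, condition (4) is vacuous.
\end{proof}

Toeplitz operators with continuous symbols are essentially normal and have connected spectra. By Coburn's Lemma, Corollary \ref{coburn} therefore applies to every Toeplitz operator on the Hardy space of the disk whose symbol is continuous and non-constant. The symbol $z$ gives Theorem \ref{shift}.

We end by showing that the equivalence of (i) and (ii) in Theorem \ref{main2} can fail for an operator that is not admissible. Thus a description of $\overline{\UK(T)}$ for arbitrary $T$ must involve further invariants.

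\begin{exam}
\label{counter}
Let $T$ be the direct sum of countably many copies of the idempotent $\left[\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right]$, and let $X$ be obtained from $T$ by replacing one copy with the $2\times2$ identity matrix. Then $X-T$ has finite rank, and $X$ is similar to $T$ as both are idempotents of infinite rank and infinite nullity. We claim that $X\notin\overline{\UK(T)}$.

For an idempotent $Y$ let $j(Y)$ be the index of $(I-Y)Y^*:\ran(Y)\to\ker(Y)$, provided this operator is Fredholm. Computing on each summand gives $j(T)=0$ and $j(X)=2$. If $Y_1=RYR^{-1}$ then
\[
R^{-1}(I-Y_1)Y_1^*R=(I-Y)(R^*R)^{-1}Y^*(R^*R).
\]
Hence $j(Y_1)=j(Y)$ whenever $j(Y)$ is defined and $R^*R-I$ is either compact or sufficiently small in norm. In particular $j$ vanishes on $\UK(T)$. On the other hand, an idempotent $Y$ close to $X$ equals $RXR^{-1}$, where $R:=YX+(I-Y)(I-X)$ is close to $I$. Thus $j(Y)=2$ for all such $Y$, which proves the claim.
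\end{exam}

\end{document}
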